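\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oz}{\bar z}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\DZ}{\D_Z}
\newcommand{\DoZ}{\D_{\oZ}}
\newcommand{\DU}{\D_U}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ofJ}{\overline{\mathfrak{J}}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\oLambda}{\overline{\Lambda}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
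\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Weights, normal forms, and differential invariants]{Weights, normal forms, and generating differential invariants for non-umbilic hypersurfaces in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olver, Sabzevari, and Valiquette showed that the differential invariants of a nondegenerate non-umbilic hypersurface in $\C^2$ are generated polynomially by four real invariants and, on a generic hypersurface, rationally by a single one of order $7$. We give a short proof that can be checked by hand. We differentiate the Chern--Moser normal form with respect to its base point and sort the result by weight. Three low weights are read off directly, and an elementary lemma on a monomial ideal handles all the others. Neither the finiteness theorem for Lie pseudo-groups nor computer algebra is needed.
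\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e, \cite{Poincare}, discovered that real hypersurfaces in $\C^2$ carry local holomorphic invariants, and Cartan, \cite{Cartan}, solved the equivalence problem for the Levi nondegenerate ones. Chern and Moser, \cite{CM}, later exhibited all the invariants at once, as the Taylor coefficients of a normal form. At a non-umbilic point, in coordinates $z$ and $w=u+\ii v$, this normal form reads
\[
v=z\oz+2\Re\big\{z^4\oz^2(1+\fJ\,z+\ii\,\fK\,u)\big\}+\frac{\fL}{4!\,4!}\,z^4\oz^4+\cdots .
\]
Here $\fJ$ is complex and $\fK$ is real, both of order $7$, while $\fL$ is real and of order $8$.

As the point moves, the coefficients are linked by differential relations. Olver, Sabzevari, and Valiquette, \cite[Theorem 4.4]{OSV}, proved that each coefficient is a polynomial in $\Re\fJ,\Im\fJ,\fK,\fL$ and their invariant derivatives, and that under a genericity condition it is a rational function of $\fK$ and its invariant derivatives. Their proof begins by normalizing the infinitely many Maurer--Cartan forms of the holomorphic pseudo-group. The general finiteness theorem of Olver and Pohjanpelto, \cite{OP09}, then reduces the problem to the fourteen invariants of orders $7$ and $8$. Nine of these are eliminated by recurrence formulae. The elimination of a tenth, the coefficient of $z^4\oz^2u^2$, rests on a further syzygy, which was computed with Mathematica and is not printed there.

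Our aim is a direct proof of both assertions, which are restated as Theorem \ref{main} below. The only result we quote is the normal form theorem of Chern and Moser, which is needed to define the invariants. The simplification comes from an induction on weight, with $u$ counted twice, in which we differentiate only in complex tangential directions. The monomials allowed in the normal form span an ideal whose generators have weight $6$. This leads to Lemma \ref{key}, which recovers each higher weight from the preceding ones and replaces both the finiteness theorem and the computer calculation. For instance, $z^4\oz^2u^2$ has weight $10$ and needs no separate treatment.

Several ingredients come from earlier work. The weights and Lemma \ref{lem-CM} are due to Chern and Moser. Proposition \ref{prop-rec} is a generating function version of the recurrence formulae of Fels, Olver, and Pohjanpelto, \cite{FO,OP08}. We include the short proofs of both. When all the invariants are constant, the recurrence formula becomes the tangency equation for an infinitesimal automorphism. Solving that equation term by term is an established way to study homogeneous submanifolds; see, for example, \cite{HM}. The closest result of this kind is Loboda's, \cite{Loboda}: a homogeneous non-umbilic hypersurface in $\C^2$ is determined by three coefficients of its normal form. Finally, as in \cite{OSV}, the passage to one generator uses Olver's commutator trick, \cite{HO,Olver}.

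Section \ref{sec-prel} contains the normal form, the two algebraic lemmas, and the recurrence formula. In Section \ref{sec-low} we examine weights six, seven, and eight. The theorem is stated and proved in Section \ref{sec-main}.

\section{Preliminary materials}\label{sec-prel}

Throughout, $M\subset\C^2$ is a real analytic, Levi nondegenerate hypersurface without umbilic points, and all considerations are local. The monomial $z^j\oz^ku^\ell$ has \emph{bidegree} $(j+\ell,k+\ell)$ and \emph{weight} $j+k+2\ell$. We write
\[
\cN=(z^4\oz^2,\ z^2\oz^4)\subset\C[z,\oz,u]
\]
for the ideal generated by the two indicated monomials.

\subsection{The normal form as a moving frame}

We start from the following classical result, \cite[\S3, eq.~(3.20)]{CM}.

\begin{Theorem}[Chern--Moser]\label{thm-CM}
For each $p\in M$ there is a biholomorphic germ $\Phi_p=(Z_p,W_p)\colon(\C^2,p)\to(\C^2,0)$, unique up to the sign of $Z_p$, that maps $M$ to
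\[
v=F(z,\oz,u)=z\oz+N,\qquad N=\sum c_{jk\ell}\,z^j\oz^ku^\ell=N_6+N_7+\cdots,
\]
where $N_m\in\cN$ is real and of weight $m$, and $c_{420}=1$, $c_{430}=0$, $\Re c_{421}=0$.
\end{Theorem}

Their construction obtains each Taylor coefficient of $\Phi_p$ from a finite jet of $M$ at $p$, by solving nonsingular linear systems and extracting roots of nonzero quantities. We choose the sign continuously, so that all coefficients depend smoothly on $p$. The functions $V_{Z^j\oZ{}^kU^\ell}=j!\,k!\,\ell!\,c_{jk\ell}$ are the \emph{normalized differential invariants}. Any differential invariant is a function of these, since it can be evaluated on the normal form. In particular, $\fJ=c_{520}$, $\ii\fK=c_{421}$, $\fL=576\,c_{440}$, and
\begin{equation}\label{N678}
\begin{gathered}
N_6=2\Re\{z^4\oz^2\},\qquad N_7=2\Re\{\fJ\,z^5\oz^2\},\\
N_8=c_{440}\,z^4\oz^4+2\Re\{c_{620}\,z^6\oz^2+c_{530}\,z^5\oz^3+\ii\fK\,z^4\oz^2u\}.
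\end{gathered}
\end{equation}
The \emph{invariant coframe} on $M$ is given by
\[
\omega^Z|_p=dZ_p|_{T_pM},\qquad \omega^{\oZ}=\overline{\omega^Z},\qquad \omega^U|_p=dW_p|_{T_pM},
\]
the last form being real. The dual vector fields $\DZ,\DoZ,\DU$ are the \emph{invariant differential operators}. The complex tangent bundle $H=\ker\omega^U$ is spanned by $\Re\DZ$ and $\Im\DZ$.

\subsection{The Chern--Moser operator}

For a polynomial holomorphic vector field $X=f(z,w)\,\partial_z+g(z,w)\,\partial_w$, set
\[
T(X)=\Re\,(2\oz f+\ii g)\big|_{w=u+\ii z\oz}.
\]
Let $\cR\subset\C[z,\oz,u]$ be the complex span of the image of the real-linear map $T$. It is spanned by the polynomials $h$ and $\oz h$, where $h=z^a(u+\ii z\oz)^b$, together with their conjugates. Hence $\cR$, like $\cN$, is graded by bidegree and closed under conjugation.

\begin{Lemma}[Chern--Moser]\label{lem-CM}
We have $\cR\cap\cN=0$. Moreover, if $T(X)=0$, then
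\begin{equation}\label{kernel}
f=\alpha+\lambda z+(\beta w+2\ii\bar\beta z^2)+\rho\,zw,\qquad
g=\theta+2\ii\bar\alpha z+(\lambda+\bar\lambda)w+2\ii\bar\beta zw+\rho\,w^2
\end{equation}
for some $\alpha,\beta,\lambda\in\C$ and $\theta,\rho\in\R$.
\end{Lemma}

\begin{proof}
The real and imaginary parts of an element of $\cR$ lie in the image of $T$. So it suffices to show that $T(X)\in\cN$ implies both \eqref{kernel} and $T(X)=0$. Write $f=\sum f_n(w)z^n$, $g=\sum g_n(w)z^n$, and $t=z\oz$. The terms $z^j\oz^ku^\ell$ of $2T(X)$ with $j-k=n\geq2$, with $j-k=1$, and with $j=k$ add up, respectively, to
\[
z^n\big[\ii g_n(w)+2tf_{n+1}(w)\big],\quad
z\big[\ii g_1(w)+2tf_2(w)+2\bar f_0(w-2\ii t)\big],\quad
2\big[\Re\,(\ii g_0(w)+2tf_1(w))\big],
\]
where $\bar f_0$ has the conjugate coefficients of $f_0$. If $T(X)\in\cN$, the brackets are divisible by $t^2$, $t^3$, and $t^4$. Expanding the first two in $t$ with $w$ fixed gives
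\[
g_n=f_{n+1}=0\quad(n\geq2),\qquad g_1=2\ii\bar f_0,\qquad f_2=2\ii\bar f_0',\qquad f_0''=0.
\]
Expanding the third in $t$ with $u$ fixed gives, on the real axis,
\[
\Im g_0=0,\qquad g_0'=2\Re f_1,\qquad \Im f_1'=0,\qquad g_0'''=6\Re f_1'',
\]
so that $g_0'''=0$. This is \eqref{kernel}. The brackets now have degree at most $2$ in $t$, and the first is zero, so all three vanish.
\end{proof}

The next lemma drives the induction. It concerns the operators
\[
\Lambda=\partial_z-\ii\oz\,\partial_u,\qquad \oLambda=\partial_{\oz}+\ii z\,\partial_u,\qquad [\Lambda,\oLambda]=2\ii\,\partial_u .
\]

\begin{Lemma}\label{key}
Let $P\in\cN$ be homogeneous of weight $>6$. If $\Lambda P\in\cR$ and $\oLambda P\in\cR$, then $P=0$.
\end{Lemma}

\begin{proof}
With $w=u+\ii z\oz$, the operator $\Lambda$ sends $z,w,\oz,\bar w$ to $1,0,0,-2\ii\oz$. It therefore preserves $\cR$, and so does $\oLambda$. Taking the commutator, we see that $\partial_uP\in\cR$ as well.

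Suppose $P\neq0$. We may assume that $P$ has a single bidegree. Let $\mu$ be its monomial of highest degree in $u$; the others arise from $\mu$ by replacing some factors $u$ by $z\oz$. Since $\mu$ is a proper multiple of a generator of $\cN$, we have $\mu/x\in\cN$ for $x=z$, $\oz$, or $u$. Apply $\Lambda$, $\oLambda$, or $\partial_u$ to $P$ accordingly. The result contains $\mu/x$ with a nonzero coefficient, and its other monomials arise from $\mu/x$ by replacing some factors $u$ by $z\oz$. It is thus a nonzero element of $\cR\cap\cN$, contrary to Lemma \ref{lem-CM}.
\end{proof}

\subsection{Recurrence relations}

Regard $Z=Z_p(q)$ and $W=W_p(q)$ as functions of both $p$ and $q$, with partial differentials $d_p$ and $d_q$. We compute with Taylor series in $q$ at $q=p$ whose coefficients are smooth in $p$, so convergence plays no role. Since $\Phi_p$ is invertible, the equations
\[
d_pZ=-f(Z,W),\qquad d_pW=-g(Z,W)
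\]
define a formal holomorphic vector field $X=f\,\partial_z+g\,\partial_w$ whose Taylor coefficients are complex one-forms on $M$. We write $dF=\sum z^j\oz^ku^\ell\,dc_{jk\ell}$.

\begin{Proposition}\label{prop-rec}
We have $f(0)=\omega^Z$, $g(0)=\omega^U$, and
\begin{align}
dF&=\Re\big\{2F_z\,f+(\ii+F_u)\,g\big\}\big|_{w=u+\ii F},\label{rec}\\
d\omega^Z&=\omega^Z\wedge f_z(0)+\omega^U\wedge f_w(0).\label{structure}
\end{align}
\end{Proposition}

\begin{proof}
Differentiating $\Phi_p(p)=0$ gives the values at $0$. Applying $d_p$ to the identity $\Im W=F(Z,\oZ,\Re W)$, valid for $q\in M$, gives \eqref{rec}. Finally, on $M\times M$,
\[
d(d_qZ)=-d_q(d_pZ)=d_qZ\wedge f_z(Z,W)+d_qW\wedge f_w(Z,W).
\]
On the diagonal, $d_qZ$ and $d_qW$ pull back to $\omega^Z$ and $\omega^U$, which gives \eqref{structure}.
\end{proof}

We now restrict the one-forms in \eqref{rec} to $H$ and sort by weight. Give $w$ weight $2$, and let $X_j$ consist of the terms of weight $j+1$ in $f$ and of weight $j+2$ in $g$. Since $g(0)=\omega^U$ vanishes on $H$, we have $X=X_{-1}+X_0+\cdots$ there. Expand the right side of \eqref{rec} in powers of $N$ and its derivatives. The part free of $N$ is $T(X)$, and the linear part is
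\begin{equation}\label{action}
X\cdot N=\Re\big\{2fN_z+gN_u+(2\ii\oz f_w-g_w)N\big\}\big|_{w=u+\ii z\oz}.
\end{equation}
In general, a term built from $X_j$ and $N_{k_1},\dots,N_{k_s}$ has weight
\begin{equation}\label{count}
j+2+(k_1-2)+\cdots+(k_s-2),\qquad\text{where all } k_i\geq6.
\end{equation}

Thus $N$ does not occur in weights $\leq4$, and so $T(X_j)=0$ for $j\leq2$. By Lemma \ref{lem-CM}, the field $X_{-1}+X_0+X_1+X_2$ has the form \eqref{kernel}, with $\theta=0$ and $\alpha=\omega^Z$. Its components $X_0,X_1,X_2$ are determined, respectively, by the one-forms $\lambda=f_z(0)$, $\beta=f_w(0)$, and a real one-form $\rho$. The field $X_{-1}=\omega^Z\partial_z+2\ii\,\omega^{\oZ}z\,\partial_w$ does not depend on $w$, so its whole contribution to \eqref{rec} is $X_{-1}\cdot N=\omega^Z\Lambda N+\omega^{\oZ}\oLambda N$. Setting $N_5=0$, we find that the part of \eqref{rec} of weight $m\geq5$ is
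\begin{equation}\label{rec-m}
dN_m=T(X_{m-2})+\omega^Z\,\Lambda N_{m+1}+\omega^{\oZ}\,\oLambda N_{m+1}+S_m .
\end{equation}
By \eqref{count}, the remainder $S_m$ is a universal expression that is real-linear in $X_0,\dots,X_{m-6}$ and polynomial in the coefficients of $N_6,\dots,N_m$. Terms nonlinear in $N$ have weight at least $10$, so
\[
S_5=0,\quad S_6=X_0\cdot N_6,\quad S_7=X_0\cdot N_7+X_1\cdot N_6,\quad S_8=X_0\cdot N_8+X_1\cdot N_7+X_2\cdot N_6 .
\]

\section{Preliminary computations}\label{sec-low}

Let $\cA$ be the algebra of complex polynomials in $\fJ,\ofJ,\fK,\fL$ and their iterated derivatives with respect to $\DZ$ and $\DoZ$. It is closed under conjugation.

\begin{Definition}
A function on $M$ with values in a finite-dimensional vector space is \emph{generated} if its components lie in $\cA$. A one-form is \emph{generated} if its values on $\Re\DZ$ and $\Im\DZ$ are.
\end{Definition}

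The differential of a generated function is generated. Also, if $E$ is a constant injective real-linear map and $E(y)$ is generated, then so is $y$, because $E$ has a constant left inverse.

In this section we show that $\lambda,\beta,\rho$ are generated. All one-forms are restricted to $H$, and $\equiv$ denotes congruence modulo $\cR$, which removes the term $T(X_{m-2})$ from \eqref{rec-m}. By Lemma \ref{lem-CM}, we may compare coefficients in any congruence between elements of $\cN$. Substituting \eqref{N678} and \eqref{kernel} into \eqref{action} gives the four products that we need:
\begin{align*}
X_0\cdot N_6&=2\Re\big\{(3\lambda+\bar\lambda)\,z^4\oz^2\big\},\\
X_0\cdot N_7&=2\Re\big\{(4\lambda+\bar\lambda)\,\fJ\,z^5\oz^2\big\},\\
X_1\cdot N_6&=2\Re\big\{\beta\,(4z^3\oz^2u+2\ii z^4\oz^3)+\bar\beta\,(2z^4\oz u+4\ii z^5\oz^2)\big\},\\
X_2\cdot N_6&=2\Re\big\{\rho\,(4z^4\oz^2u+2\ii z^5\oz^3)\big\}.
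\end{align*}

\subsection{Weight six}

For $m=6$, the part of \eqref{rec-m} of bidegree $(4,2)$ gives $0=5\fJ\,\omega^Z+3\lambda+\bar\lambda$. Together with its conjugate, this yields
\begin{equation}\label{lambda}
\lambda=-\tfrac{15}{8}\,\fJ\,\omega^Z+\tfrac58\,\ofJ\,\omega^{\oZ},
\end{equation}
so $X_0$ is generated.

\subsection{Weight seven}

For $m=7$, the parts of bidegrees $(4,3)$ and $(5,2)$ are
\begin{align*}
0&\equiv\big[(5c_{530}+\fK)z^4\oz^3+4\ii\fK\,z^3\oz^2u\big]\,\omega^Z+4c_{440}\,z^4\oz^3\,\omega^{\oZ}+(4z^3\oz^2u+2\ii z^4\oz^3)\,\beta,\\
z^5\oz^2\,d\fJ&\equiv6c_{620}\,z^5\oz^2\,\omega^Z+\big[(3c_{530}-\fK)z^5\oz^2+2\ii\fK\,z^4\oz u\big]\,\omega^{\oZ}\\
&\qquad+\fJ\,z^5\oz^2\,(4\lambda+\bar\lambda)+(2z^4\oz u+4\ii z^5\oz^2)\,\bar\beta .
\end{align*}
With $w=u+\ii z\oz$, the space $\cR$ contains $\oz z^jw$ and $z\bar w^3-zw^3+6\ii\oz z^2w^2=-12z^3\oz^2u-4\ii z^4\oz^3$. Therefore
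\begin{equation}\label{reduce}
z^j\oz u\equiv-\ii\,z^{j+1}\oz^2,\qquad z^3\oz^2u\equiv-\tfrac{\ii}{3}\,z^4\oz^3 .
\end{equation}
The relation in bidegree $(4,3)$ becomes $0=(5c_{530}+\frac73\fK)\,\omega^Z+4c_{440}\,\omega^{\oZ}+\frac{2\ii}{3}\beta$, that is,
\begin{equation}\label{beta}
\beta=\tfrac{\ii}{2}\,(15c_{530}+7\fK)\,\omega^Z+\tfrac{\ii}{96}\,\fL\,\omega^{\oZ}.
\end{equation}
The one in bidegree $(5,2)$ becomes $d\fJ=6c_{620}\,\omega^Z+(3c_{530}+\fK)\,\omega^{\oZ}+\fJ\,(4\lambda+\bar\lambda)+2\ii\bar\beta$. Inserting \eqref{lambda} and \eqref{beta}, we obtain
\begin{equation}\label{DJ}
\DZ\fJ=6c_{620}+\tfrac1{48}\,\fL-\tfrac{55}{8}\,\fJ^2,\qquad
\DoZ\fJ=3c_{530}+15\,\overline{c_{530}}+8\,\fK+\tfrac58\,\fJ\,\ofJ .
\end{equation}
The map $c\mapsto3c+15\bar c$ is injective, so $c_{620}$ and $c_{530}$ lie in $\cA$. Hence $N_8$ and, by \eqref{beta}, $X_1$ are generated.

\subsection{Weight eight}

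Now $dN_8$, $X_0\cdot N_8$, and $X_1\cdot N_7$ are generated. By \eqref{rec-m}, so is the class modulo $\cR$ of
\[
\omega^Z\,\Lambda N_9+\omega^{\oZ}\,\oLambda N_9+X_2\cdot N_6 .
\]
Let $a\,z^5\oz^2u+b\,z^6\oz^3$ be the part of $N_9$ of bidegree $(6,3)$, and let $r=\rho(\DZ)$. We evaluate the displayed form on $\DZ$ in bidegree $(5,3)$, and on $\DoZ$ in bidegree $(6,2)$. In view of \eqref{reduce}, the results are
\begin{gather*}
(5a+4r)\,z^4\oz^2u+(6b-\ii a+2\ii r)\,z^5\oz^3,\\
2a\,z^5\oz u+(3b+\ii a)\,z^6\oz^2\equiv(3b-\ii a)\,z^6\oz^2 .
\end{gather*}
Thus $5a+4r$, $6b-\ii a+2\ii r$, and $3b-\ii a$ lie in $\cA$. The last two give $a+2r\in\cA$, and then $6r=5(a+2r)-(5a+4r)\in\cA$. Since $\rho$ is real, $X_2$ is generated. We have proved the following.

\begin{Proposition}\label{prop-low}
The components $X_0$, $X_1$, $X_2$ are generated.
\end{Proposition}

\section{Differential invariants of non-umbilic hypersurfaces}\label{sec-main}

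We first recall the genericity condition of \cite[Definition 4.3]{OSV}.

\begin{Definition}
The hypersurface $M$ is \emph{$\fK$-nondegenerate} if, for some $a,b\in\{Z,\oZ,U\}$, the column vector $I=(\fK,\D_a\fK,\D_b\fK)^{\mathsf T}$ satisfies
\[
\Delta=\det\,(\DZ I,\ \DoZ I,\ \DU I)\neq0 .
\]
\end{Definition}

\begin{Theorem}[Olver--Sabzevari--Valiquette]\label{main}
Let $M\subset\C^2$ be Levi nondegenerate and non-umbilic.
\begin{itemize}
\item[(a)] Each normalized differential invariant is a polynomial, independent of $M$, in $\Re\fJ$, $\Im\fJ$, $\fK$, $\fL$ and their iterated invariant derivatives. The operators $\DZ$ and $\DoZ$ suffice.
\item[(b)] If $M$ is $\fK$-nondegenerate, each normalized differential invariant is a rational function of $\fK$ and its iterated invariant derivatives, with a power of $\Delta$ as denominator.
\end{itemize}
Thus these four invariants generate the differential invariant algebra, and in case {\rm(b)} so does $\fK$ alone.
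\end{Theorem}

\begin{proof}
(a) We show by induction on $m\geq5$ that $N_k$ and $X_j$ are generated for $k\leq m$ and $j\leq m-3$. For $m=5$ this is Proposition \ref{prop-low}. If it holds for $m$, then $dN_m$ and $S_m$ are generated, and by \eqref{rec-m} so is
\[
T(X_{m-2})+\omega^Z\,\Lambda N_{m+1}+\omega^{\oZ}\,\oLambda N_{m+1}.
\]
Evaluating on $\DZ$ and $\DoZ$, we see that the classes of $\Lambda N_{m+1}$ and $\oLambda N_{m+1}$ modulo $\cR$ are generated. For $m\geq6$, Lemma \ref{key} says that the linear map taking $N_{m+1}$ to this pair of classes is injective, while for $m=5$ the polynomial $N_{m+1}$ has constant coefficients. In either case $N_{m+1}$ is generated, and hence so is $T(X_{m-2})$. Since $m-2\geq3$, Lemma \ref{lem-CM} shows that $T$ is injective in this weight, so $X_{m-2}$ is generated. This completes the induction. No step depends on the particular hypersurface, so neither do the resulting polynomials.

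(b) For two vector fields $Y,Y'$ of the invariant frame, $\omega^Z([Y,Y'])=d\omega^Z(Y',Y)$. Thus \eqref{structure}, \eqref{lambda}, and \eqref{beta} give
\begin{equation}\label{comm}
\omega^Z([\DoZ,\DZ])=\lambda(\DoZ)=\tfrac58\,\ofJ,\qquad
\omega^Z([\DoZ,\DU])=\beta(\DoZ)=\tfrac{\ii}{96}\,\fL,
\end{equation}
and, by conjugation, $\omega^{\oZ}([\DZ,\DoZ])=\frac58\fJ$. Every vector field $Y$ satisfies
\[
YI=\omega^Z(Y)\,\DZ I+\omega^{\oZ}(Y)\,\DoZ I+\omega^U(Y)\,\DU I .
\]
Take for $Y$ each of these three commutators. Cramer's rule then expresses $\Delta\ofJ$, $\Delta\fL$, and $\Delta\fJ$ as polynomials in the invariant derivatives of $\fK$. Substituting into part (a) finishes the proof.
\end{proof}

\begin{Remark}
As a check on the arithmetic, \eqref{DJ} and \eqref{comm} agree with the corresponding recurrence and commutator formulae in \cite[\S4.1]{OSV}, which were obtained from the prolonged pseudo-group action.
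\end{Remark}

\end{document}
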